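\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Eq}{Eq}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
We determine whether the monadic second-order logic of matroids obeys a limit law under the uniform distribution on all matroids on $[n]$. It does not: there is a sentence whose probability has lower limit $0$ and upper limit $1$ along every arithmetic progression. More generally, the probability of a sentence can follow any decidable sequence of zeros and ones, suitably slowed down. We also prove that the set of almost surely true sentences is not recursively enumerable. These results rest on a structural theorem, proved by an entropy argument: almost every matroid has a rank $3$ contraction in which sets of elements encode all the binary relations on a large set.
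\end{abstract}

\title{Random matroids and monadic limit laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

A \emph{monadic sentence} about matroids is a statement built from the predicates ``$X \subseteq Y$'' and ``$X$ is independent'' by means of Boolean connectives and quantifiers over subsets of the ground set. This is the standard logical language of matroid theory \cite{Hlineny, MNW}. It expresses, for instance, that a matroid is paving, that it is $k$-connected, or that it has a given minor. Mayhew, Newman, Welsh, and Whittle \cite{MNWW} conjectured that almost all matroids are paving, are $k$-connected, and contain any fixed sparse paving matroid as a minor; the connectivity conjecture was proved by Pendavingh and van der Pol \cite{PvdP}. Each of these statements says that, for a particular monadic sentence $\varphi$, the proportion $p_n(\varphi)$ of matroids on $[n]$ satisfying $\varphi$ tends to $1$. One is led to ask whether there is a general law behind them. Does $p_n(\varphi)$ converge for every $\varphi$, at least along residue classes of $n$? Is there a procedure which recognizes the sentences with $p_n(\varphi) \to 1$?

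For random graphs and other random relational structures, such questions are classical. First-order logic has a zero--one law \cite{GKLT, Fagin76}, while Kaufmann and Shelah \cite{KS} showed that monadic logic has no convergence law. These proofs use the independence of the edges. A uniformly random matroid has no such description, and even the logarithm of the number of matroids is only known within a factor of about $2$ \cite{BPV}. We know of no earlier answer to the two questions for this model. The undecidability theorem of Hlin\v{e}n\'y and Seese \cite{HS} concerns a different problem, namely truth in all members of a class of matroids representable over a finite field.

The main structural result of this paper is Theorem \ref{th:switch}. It states that almost every matroid contains a large \emph{switchboard}, a configuration in which every binary relation between two sets is encoded by a set of elements. The exceptions are very rare: the logarithm of their number is a vanishing fraction of the logarithm of the number of all matroids. The proof classifies the exceptions in rank $3$, and then lifts the resulting count to arbitrary rank by the entropy method of Bansal, Pendavingh, and van der Pol \cite{BPVentropy}.

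This allows us to answer both questions in the negative, without assuming any of the conjectures above. Parity is an elementary obstruction to convergence, as we explain in Proposition \ref{prop:parity}; this is why one should allow residue classes. In Corollary \ref{cor:nolimit} we exhibit a sentence $\varphi$ such that
\[
\liminf p_n(\varphi) = 0 \qquad \text{and} \qquad \limsup p_n(\varphi) = 1
\]
along every infinite arithmetic progression. In Corollary \ref{cor:pattern} we show that $p_n(\varphi)$ can imitate any decidable sequence. In Corollary \ref{cor:undecidable} we show that the sentences with $p_n(\varphi) \to 1$ cannot be listed by an algorithm, so no effective proof system proves exactly these sentences. All three statements follow from Theorem \ref{th:transfer}. The logical strategy there is that of Kaufmann and Shelah \cite{KS}: encode relations by sets, pass to a maximal encoding, and read off a slowly varying function of its size. What is new is that the strategy can be carried out for almost all matroids.

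The paper is organized as follows. Section \ref{sec:prelim} fixes the language and states the results that we quote. Section \ref{sec:sizes} shows how a monadic formula can compare the sizes of small sets. In Section \ref{sec:rank3} we introduce switchboards and count the rank $3$ matroids which lack them, and in Section \ref{sec:entropy} we deduce the structural theorem. Section \ref{sec:logic} interprets second-order logic in a switchboard, and Section \ref{sec:limits} draws the consequences for limit laws.

\section{Matroids and their logic}
\label{sec:prelim}

We use the terminology of \cite{Oxley}. All logarithms are in base $2$. Matroids are labeled, and we write $m(n)$ for the number of matroids on $[n]=\{1,\dots,n\}$. A property holds for \emph{almost all} matroids if the proportion of matroids on $[n]$ which have it tends to $1$. A \emph{non-basis} of a rank $r$ matroid is a dependent set of size $r$.

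\begin{definition}
A \emph{monadic formula} has variables ranging over the subsets of the ground set. It is built from the atomic formulas $X \subseteq Y$ and $\Ind(X)$, the latter meaning that $X$ is independent, using Boolean connectives and quantifiers. For a monadic sentence $\varphi$, let $p_n(\varphi)$ be the number of matroids on $[n]$ satisfying $\varphi$, divided by $m(n)$.
\end{definition}

Unions, intersections, complements and singletons are definable from $\subseteq$, so we use them freely, and we allow quantifiers over elements. A basis is a maximal independent set, so being a basis is also definable.

We need two facts about the set of all matroids. Let
\[
\beta(n) := \frac1n \binom{n}{\lfloor n/2 \rfloor}.
\]
Recall that a matroid of rank $r$ is \emph{sparse paving} if no two of its non-bases share $r-1$ elements.

\begin{theorem}[\cite{Knuth, GS}]\label{th:knuth}
For $n \geq 4$ there are at least $2^{\beta(n)}$ sparse paving matroids on $[n]$. In particular $m(n) \geq 2^{\beta(n)}$.
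\end{theorem}

\begin{theorem}[\cite{PvdP}]\label{th:bases}
There is a constant $C$ such that almost all matroids on $[n]$ have at most
\[
\frac{C \log^3 n}{n}\binom nr
\]
non-bases, where $r$ is the rank of the matroid.
\end{theorem}

Our counting tool is Shearer's inequality, in its combinatorial form.

\begin{theorem}[\cite{CGFS}]\label{th:shearer}
Let $\F$ be a family of subsets of a finite set $\Omega$, and let $\Omega_1,\dots,\Omega_s$ be subsets of $\Omega$ such that each element of $\Omega$ lies in at least $k$ of them. Then
\[
|\F|^k \leq \prod_{i=1}^s \bigl|\{F \cap \Omega_i \mid F \in \F\}\bigr|.
\]
\end{theorem}

Finally, we need one result from finite model theory. A \emph{second-order sentence about sets} is a sentence whose only built-in predicate is equality, and which may quantify over elements and over relations of any fixed arities. Its truth in a finite set depends only on the size of the set.

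\begin{theorem}[\cite{JS, Fagin74}]\label{th:spectra}
Let $S$ be a set of positive integers such that the membership of $t$ in $S$ can be decided in time polynomial in $t$. Then there is a second-order sentence about sets which holds in a nonempty finite set if and only if the size of the set lies in $S$. It can be computed from a Turing machine deciding $S$ and a polynomial bound on its running time.
\end{theorem}

Note that the running time here is polynomial in $t$ itself, not in $\log t$.

\section{Comparing sizes}
\label{sec:sizes}

The language has no symbol for cardinality, but the fact that all bases have the same size provides a partial substitute.

\begin{definition}
Let $\Eq(X,Y)$ be the monadic formula stating that there is a set $W$, disjoint from $X \cup Y$, such that $X \cup W$ and $Y \cup W$ are both bases.
\end{definition}

In every matroid, $\Eq(X,Y)$ implies $|X|=|Y|$. We will show that the converse holds for small sets in almost all matroids.

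\begin{definition}
A matroid of rank $r$ on $[n]$ is \emph{nearly uniform} if $n/3 \leq r \leq 2n/3$ and it has at most $n^{-1/2}\binom nr$ non-bases.
\end{definition}

\begin{lemma}\label{lem:rank}
The number of matroids on $[n]$ whose rank lies outside $[n/3,2n/3]$ is $2^{O(\beta(n)/\log n)}$. Almost all matroids are nearly uniform.
\end{lemma}

\begin{proof}
A matroid is determined by its bases, so there are at most $2^{\binom nr}$ matroids of rank $r$ on $[n]$. If $r<n/3$ or $r>2n/3$ then $\binom nr \leq 2^{0.92n}$, whereas $\beta(n) = 2^{n - O(\log n)}$. Summing over $r$ proves the first statement. The second follows from the first and from Theorems \ref{th:knuth} and \ref{th:bases}.
\end{proof}

\begin{lemma}\label{lem:eq}
Let $n$ be sufficiently large and let $M$ be a nearly uniform matroid on $[n]$. Then $\Eq(X,Y)$ holds for all sets $X$ and $Y$ with $|X|=|Y| \leq \frac1{20}\log n$.
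\end{lemma}

\begin{proof}
Let $r$ be the rank of $M$ and let $t=|X|$. Call $W$ a \emph{candidate} if it has size $r-t$ and is disjoint from $X \cup Y$. The number of candidates is $\binom nr$ times the probability that a uniformly random $r$-set meets $X \cup Y$ exactly in $X$. Revealing the elements of $X \cup Y$ one at a time, we write this probability as a product of at most $2t$ factors, each of which is at least $(n/3-2t)/n \geq 1/4$. So there are at least
\[
4^{-2t}\binom nr \geq n^{-1/5}\binom nr
\]
candidates. The maps $W \mapsto X \cup W$ and $W \mapsto Y \cup W$ are injective on candidates. Hence at most $2n^{-1/2}\binom nr$ candidates fail to give two bases, and some candidate succeeds.
\end{proof}

The formula $\Eq$ also works for large sets, provided that we are free to choose them. This gives the elementary obstruction mentioned in the introduction.

\begin{proposition}\label{prop:parity}
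There is a monadic sentence $\varphi$ such that $p_n(\varphi)=0$ for odd $n$, and $p_n(\varphi) \to 1$ along even $n$.
\end{proposition}

\begin{proof}
Let $\varphi$ state that the ground set is the disjoint union of eight sets $X_1,Y_1,\dots,X_4,Y_4$ with $\Eq(X_i,Y_i)$ for each $i$. This forces $n$ to be even.

Now let $n$ be even and large, and let $M$ be nearly uniform of rank $r$. Fix integers $t_1,\dots,t_4$ within $1$ of $n/8$ whose sum is $n/2$, and choose a uniformly random partition with $|X_i|=|Y_i|=t_i$. For each $i$, choose a uniformly random set $W_i$ of size $r-t_i$ in the complement of $X_i \cup Y_i$; this is possible because $t_i \leq r \leq n-t_i$. Each of the eight sets $X_i \cup W_i$ and $Y_i \cup W_i$ is a uniformly random $r$-set. They are therefore all bases with probability at least $1-8n^{-1/2}>0$, so $M$ satisfies $\varphi$. Lemma \ref{lem:rank} completes the proof.
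\end{proof}

\section{Switchboards in rank three}
\label{sec:rank3}

We now introduce the configuration that will encode binary relations.

\begin{definition}\label{def:switch}
A \emph{switchboard of order $t \geq 1$} in a matroid $M$ is a triple $(Z,U,V)$ of pairwise disjoint sets with $|U|=|V|=t$ and the following property. For each $(u,v) \in U \times V$ there is an element $x \notin Z \cup U \cup V$, called a \emph{switch} for $(u,v)$, such that for all $(u',v') \in U \times V$,
\[
Z \cup \{u',v',x\} \text{ is dependent} \quad \Longleftrightarrow \quad (u',v')=(u,v).
\]
\end{definition}

\begin{example}
Let $U$ and $V$ consist of $t$ generic points each in the real plane. For every $u \in U$ and $v \in V$, add a generic point of the line $uv$. In the resulting rank $3$ matroid, $(\emptyset,U,V)$ is a switchboard of order $t$.
\end{example}

Two properties are immediate from the definition. First, shrinking $U$ and $V$ to nonempty subsets of equal size gives another switchboard, so a matroid with a switchboard of order $t$ has switchboards of all orders $1,\dots,t$. Second, if $Z$ is independent and $(\emptyset,U,V)$ is a switchboard in the contraction $M/Z$, then $(Z,U,V)$ is a switchboard in $M$.

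For the rest of this section, $M$ is a rank $3$ matroid on $N$ elements, which may have loops and parallel elements. Choose the least element of each parallel class of non-loops, and call the chosen elements \emph{points}. A \emph{line} is the set of points in a rank $2$ flat, so any two distinct points lie on exactly one line. Put $L=\lfloor \log^2 N \rfloor$. A line is \emph{short} if it has at least $3$ and at most $L$ points, and \emph{long} if it has more than $L$ points.

The next two lemmas show that many short lines force a switchboard, and that there are few matroids with few short lines.

\begin{lemma}\label{lem:many}
If $N$ is sufficiently large and $M$ has at least $N^2/\log^4 N$ short lines, then $M$ has a switchboard $(\emptyset,U,V)$ of order $t=\lfloor (\log N)^{1/3} \rfloor$.
\end{lemma}

\begin{proof}
Let $G$ be the graph on the $N$ elements of $M$ in which two distinct points are adjacent if the line through them is short; the other elements are isolated vertices. The average degree of $G$ is at least $\rho N$, where $\rho=1/\log^4 N$. For each edge $uv$, fix a third point $x(u,v)$ on the line $uv$.

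Call a tuple $(u_1,\dots,u_t,v_1,\dots,v_t)$ of vertices \emph{complete} if $u_i$ is adjacent to $v_j$ for all $i$ and $j$. Repeated entries are allowed. We count complete tuples as in the theorem of K\H{o}v\'ari, S\'os, and Tur\'an \cite{KST}. Write $c(\mathbf v)$ for the number of common neighbors of $\mathbf v=(v_1,\dots,v_t)$. By convexity,
\[
\sum_{\mathbf v} c(\mathbf v) = \sum_u \deg(u)^t \geq N(\rho N)^t,
\]
and by convexity again the number of complete tuples is
\begin{equation}\label{eq:complete}
\sum_{\mathbf v} c(\mathbf v)^t \geq N^t (\rho^t N)^t = \rho^{t^2}N^{2t}.
\end{equation}

Call a complete tuple \emph{bad} if, for some index pairs $(i,j) \neq (i',j')$, the point $x=x(u_i,v_j)$ lies on the line $u_{i'}v_{j'}$. Fix such index pairs. By symmetry we may assume that $j \neq j'$. There are two cases.
\begin{itemize}
\item Suppose $x=u_{i'}$. Then $i' \neq i$, and $u_{i'}$ is determined by $u_i$ and $v_j$. This accounts for at most $N^{2t-1}$ tuples.
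\item Suppose $x \neq u_{i'}$. The entries other than $v_{j'}$ determine $x$ and $u_{i'}$, and hence the line through these two points. That line is $u_{i'}v_{j'}$, so it is short, and there are at most $L$ choices for $v_{j'}$. This accounts for at most $LN^{2t-1}$ tuples.
\end{itemize}
In all there are at most $t^4(L+1)N^{2t-1}=N^{2t-1+o(1)}$ bad tuples. On the other hand
\[
\log(1/\rho^{t^2}) = 4t^2\log\log N = o(\log N),
\]
so \eqref{eq:complete} gives at least $N^{2t-o(1)}$ complete tuples. Hence some complete tuple is not bad. Fix one, and let $U=\{u_1,\dots,u_t\}$ and $V=\{v_1,\dots,v_t\}$.

The sets $U$ and $V$ are disjoint because $G$ has no loops. If $u_i=u_{i'}$ with $i \neq i'$, then $x(u_i,v_1)$ lies on the line $u_{i'}v_1$, and the tuple is bad. So $|U|=t$, and likewise $|V|=t$. If $x(u_i,v_j)=u_{i'}$, then $i' \neq i$ and $x(u_i,v_j)$ lies on the line $u_{i'}v_j$, which is again impossible. So $x(u_i,v_j) \notin U$, and likewise $x(u_i,v_j) \notin V$. Finally, three distinct points are dependent exactly when they lie on a line. Therefore $x(u_i,v_j)$ is a switch for $(u_i,v_j)$.
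\end{proof}

\begin{lemma}\label{lem:few}
The number of rank $3$ matroids on $[N]$ with fewer than $N^2/\log^4 N$ short lines is $2^{O(N^2/\log N)}$.
\end{lemma}

\begin{proof}
A rank $3$ matroid is determined by its loops, its parallel classes, and its lines with at least three points. The loops and parallel classes can be chosen in at most $(N+1)^N$ ways.

The short lines have total size at most $LN^2/\log^4 N \leq N^2/\log^2 N$. Since two points lie on only one line, we have $\sum_\ell |\ell|(|\ell|-1) \leq N^2$, where the sum is over all lines. So the long lines have total size at most $N^2/L$. Listing the short and long lines one after another, with a separating symbol between them, gives a word of length $O(N^2/\log^2 N)$ over an alphabet of $N+1$ letters. There are $2^{O(N^2/\log N)}$ such words.
\end{proof}

\section{Switchboards in almost all matroids}
\label{sec:entropy}

We now pass from rank $3$ to arbitrary rank. The use of Theorem \ref{th:shearer} to bound a number of matroids in terms of their low rank contractions is due to Bansal, Pendavingh, and van der Pol \cite{BPVentropy}. Let
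\[
\tau(n) := \bigl\lfloor (\log (n/3))^{1/3} \bigr\rfloor .
\]

\begin{theorem}\label{th:switch}
The number of matroids on $[n]$ with no switchboard of order $\tau(n)$ is
\[
2^{O(\beta(n)/\log n)} = m(n)^{O(1/\log n)}.
\]
In particular, almost all matroids on $[n]$ have a switchboard of order $\tau(n)$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:rank} it suffices to bound the number of such matroids of each rank $r \in [n/3,2n/3]$, uniformly in $r$. Let $\Omega=\binom{[n]}{r}$, and let $\F$ be the family of their sets of bases, viewed as subsets of $\Omega$. For each $Z \in \binom{[n]}{r-3}$ put
\[
\Omega_Z = \{B \in \Omega \mid Z \subseteq B\}.
\]
Each element of $\Omega$ lies in exactly $\binom r3$ of the sets $\Omega_Z$. Let $N=n-r+3$, so that $n/3 \leq N \leq n$ for large $n$.

Fix $Z$, and let $M$ be a matroid whose set of bases $F$ belongs to $\F$. If $Z$ is dependent in $M$, then $F \cap \Omega_Z$ is empty. Otherwise $F \cap \Omega_Z$ is determined by $M/Z$, which is a rank $3$ matroid on the $N$ elements of $[n]-Z$. This contraction has no switchboard $(\emptyset,U,V)$ of order $\tau(n)$ or more, since $M$ has no switchboard of order $\tau(n)$. By Lemma \ref{lem:many} it has fewer than $N^2/\log^4 N$ short lines. By Lemma \ref{lem:few}, the trace $F \cap \Omega_Z$ therefore takes at most $2^{CN^2/\log N}$ values as $F$ ranges over $\F$, for an absolute constant $C$.

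Theorem \ref{th:shearer} now gives
\[
\binom r3 \log|\F| \leq \binom{n}{r-3}\frac{CN^2}{\log N}.
\]
Counting the pairs $(Z,B)$ with $B \in \Omega_Z$ in two ways shows that $\binom{n}{r-3}\binom N3=\binom nr\binom r3$. Hence
\[
\log |\F| \leq \binom nr \frac{CN^2}{\binom N3 \log N} = O\left(\frac{\beta(n)}{\log n}\right).
\]
The comparison with $m(n)$, and the last statement, follow from Theorem \ref{th:knuth}.
\end{proof}

\begin{definition}
A matroid on $[n]$ is \emph{typical} if it is nearly uniform and has a switchboard of order $\tau(n)$.
\end{definition}

Combining Lemma \ref{lem:rank} and Theorem \ref{th:switch}, we obtain the following.

\begin{corollary}\label{cor:typical}
Almost all matroids are typical.
\end{corollary}

\section{Second-order logic in a switchboard}
\label{sec:logic}

Quantifying over sets of switches amounts to quantifying over binary relations. We make this precise first, and then explain how a sentence can select a switchboard which is guaranteed to be large.

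\begin{lemma}\label{lem:interpret}
There is a monadic formula which holds of $(Z,U,V)$ exactly when this triple is a switchboard. Moreover, from a second-order sentence $\psi$ about sets one can compute an integer $a \geq 1$ and a monadic formula $\psi^*(Z,U,V)$ with the following property. In every matroid, a switchboard of order $t$ satisfies $\psi^*$ if and only if $\psi$ holds in a set of size $\lfloor t^{1/a} \rfloor$.
\end{lemma}

\begin{proof}
Apart from $|U|=|V|$, the conditions of Definition \ref{def:switch} are monadic as they stand. Suppose that they hold. For any set $X$, define
\[
R_X = \{(u,v) \in U \times V \mid X \text{ contains a switch for } (u,v)\}.
\]
The statement $(u,v) \in R_X$ is monadic. Every pair has a switch, and no element is a switch for two pairs. So every subset of $U \times V$ equals $R_X$ for some $X$. In particular, $|U|=|V|$ if and only if some $R_X$ is the graph of a bijection $\sigma: U \to V$. This proves the first claim.

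Fix such a bijection $\sigma$ by an existential quantifier. As $X$ ranges over all sets, the relation $\{(u,u') \mid (u,\sigma(u')) \in R_X\}$ ranges over all binary relations on $U$. We can thus quantify over elements of $U$, subsets of $U$, and binary relations on $U$, and in particular over functions defined on $U$ with values in $U$.

Let $a \geq 1$ be an upper bound for the arities of the relation variables of $\psi$. Call a nonempty set $A \subseteq U$ \emph{admissible} if there are functions $\pi_1,\dots,\pi_a: U \to A$ such that the map $\pi=(\pi_1,\dots,\pi_a): U \to A^a$ is onto. This can be expressed with the quantifiers above, and it holds exactly when $|A|^a \leq t$. So the inclusion-maximal admissible sets are the subsets of $U$ of size $\lfloor t^{1/a} \rfloor$. Given such an $A$ and such a $\pi$, the $b$-ary relations on $A$, for $b \leq a$, are exactly the images of the subsets of $U$ under $(\pi_1,\dots,\pi_b)$.

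Let $\psi^*$ assert the existence of $\sigma$, $A$ and $\pi$ as above for which $\psi$ holds, where the element quantifiers of $\psi$ are restricted to $A$ and its relation quantifiers are replaced by quantifiers over subsets of $U$. This formula has the required property.
\end{proof}

We can now prove the theorem from which all our logical results follow. Let $I_n$ be the set of integers $t$ with $\log\log n \leq t \leq n$.

\begin{theorem}\label{th:transfer}
Let $S$ be a set of positive integers such that the membership of $t$ in $S$ can be decided in time polynomial in $t$. There is a monadic sentence $\varphi_S$, computable from a Turing machine deciding $S$ and its time bound, such that for all sufficiently large $n$:
\begin{enumerate}
\item if $I_n \subseteq S$, then every typical matroid on $[n]$ satisfies $\varphi_S$;
\item if $I_n \cap S=\emptyset$, then no typical matroid on $[n]$ satisfies $\varphi_S$.
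\end{enumerate}
Furthermore, if $S$ is empty then no matroid satisfies $\varphi_S$.
\end{theorem}

\begin{proof}
Let $\psi$ be the sentence given by Theorem \ref{th:spectra}, and let $a$ and $\psi^*$ be given by Lemma \ref{lem:interpret}. Say that a switchboard $(Z,U,V)$ \emph{certifies} a set $T$ if $\Eq(T,U)$ holds. In that case its order is $|T|$. A set is \emph{certified} if some switchboard certifies it. A certified set $T$ is \emph{terminal} if $T \cup \{e\}$ is not certified for any $e \notin T$. All these notions are monadic. Define $\varphi_S$ to be the sentence
\begin{center}
``some switchboard certifies a terminal set and satisfies $\psi^*$.''
\end{center}
If $S$ is empty, then no switchboard satisfies $\psi^*$, which proves the last assertion.

Let $n$ be large enough that Lemma \ref{lem:eq} applies and
\[
1 \leq \tau(n) \leq \tfrac1{20}\log n, \qquad \lfloor \tau(n)^{1/a} \rfloor \geq \log\log n .
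\]
Let $M$ be a typical matroid on $[n]$. We claim that every set $T$ with $1 \leq |T| \leq \tau(n)$ is certified. Indeed, $M$ has a switchboard $(Z,U,V)$ of order $|T|$, and $\Eq(T,U)$ holds by Lemma \ref{lem:eq}.

The claim has two consequences. First, certified sets exist, and one of largest size is terminal. Second, every terminal set has at least $\tau(n)$ elements, because a smaller set remains certified when any element is added to it. So there is a switchboard which certifies a terminal set, and every such switchboard has order $t \in [\tau(n),n]$. For these orders we have $\lfloor t^{1/a} \rfloor \in I_n$. If $I_n \subseteq S$, all of these switchboards satisfy $\psi^*$; if $I_n \cap S=\emptyset$, none of them does. This proves (1) and (2).
\end{proof}

\section{Limit laws and undecidability}
\label{sec:limits}

By Corollary \ref{cor:typical}, the probability $p_n(\varphi_S)$ tends to $1$ along the integers $n$ with $I_n \subseteq S$, and to $0$ along those with $I_n \cap S=\emptyset$. It only remains to choose $S$.

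Define $T_0=1$ and $T_{j+1}=2^{T_j}$. For a positive integer $t$, let $\lambda(t)$ be the largest $j$ such that $T_j \leq t$.

\begin{corollary}\label{cor:nolimit}
There is a monadic sentence $\varphi$ such that $p_n(\varphi) \to 1$ along the integers with $\lambda(n) \equiv 2 \pmod 6$, and $p_n(\varphi) \to 0$ along those with $\lambda(n) \equiv 5 \pmod 6$. Consequently $p_n(\varphi)$ has lower limit $0$ and upper limit $1$ along every infinite arithmetic progression.
\end{corollary}

\begin{proof}
Let $S_0$ be the set of $t$ for which $\lambda(t)$ is congruent to $0$, $1$ or $2$ modulo $6$. This set is decidable in polynomial time; take $\varphi=\varphi_{S_0}$. If $\lambda(n)=j \geq 2$, then $\log\log n \geq T_{j-2}$, so $\lambda(t) \in \{j-2,j-1,j\}$ for all $t \in I_n$. Thus $I_n \subseteq S_0$ when $j \equiv 2 \pmod 6$, and $I_n \cap S_0=\emptyset$ when $j \equiv 5 \pmod 6$. Each of these two sets of integers $n$ contains arbitrarily long intervals, so it meets every infinite arithmetic progression infinitely often.
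\end{proof}

The periodic pattern in this example can be replaced by any decidable one.

\begin{corollary}\label{cor:pattern}
Let $\epsilon_1,\epsilon_2,\dots$ be a computable sequence of zeros and ones. There are a monadic sentence $\varphi$ and a computable sequence $n_1<n_2<\cdots$ such that
\[
\max_{n_j \leq n \leq 2^{n_j}} |p_n(\varphi)-\epsilon_j| \to 0 \qquad \text{as } j \to \infty.
\]
\end{corollary}

\begin{proof}
Fix a Turing machine which computes $\epsilon_j$ from $j$. Put $a_0=0$, and let $a_j$ be the least integer which exceeds both $2^{2^{2^{a_{j-1}}}}$ and the running time of the machine on input $j$. Let $S$ be the union of the intervals $[a_j,a_{j+1})$ over those $j \geq 1$ with $\epsilon_j=1$.

Given $t$, we can compute $a_1,a_2,\dots$ and $\epsilon_1,\epsilon_2,\dots$ in turn, stopping as soon as a simulation exceeds $t$ steps or a number exceeds $t$. This finds the $j$ with $a_j \leq t<a_{j+1}$, together with $\epsilon_j$, in time polynomial in $t$. So Theorem \ref{th:transfer} applies to $S$. Put $n_j=2^{2^{a_j}}$. For $n_j \leq n \leq 2^{n_j}$ we have $I_n \subseteq [a_j,a_{j+1})$, and $\varphi=\varphi_S$ has the desired property.
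\end{proof}

We finish with the second question of the introduction.

\begin{corollary}\label{cor:undecidable}
No algorithm can distinguish the monadic sentences which hold in almost all matroids from those which hold in no matroid. The set of monadic sentences $\varphi$ with $p_n(\varphi) \to 1$ is not recursively enumerable. It is also undecidable whether $p_n(\varphi)$ converges.
\end{corollary}

\begin{proof}
For a Turing machine $Q$, let $S(Q)$ be the set of $t$ such that $Q$ halts within $t$ steps on the empty input. The sentence $\varphi_{S(Q)}$ can be computed from $Q$. If $Q$ halts, then $I_n \subseteq S(Q)$ for all large $n$, and $p_n(\varphi_{S(Q)}) \to 1$. If $Q$ does not halt, then $S(Q)$ is empty and no matroid satisfies $\varphi_{S(Q)}$. The first claim follows from the undecidability of the halting problem.

The negation of $\varphi_{S(Q)}$ holds in almost all matroids exactly when $Q$ does not halt. Since the machines which do not halt cannot be recursively enumerated, the second claim follows.

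For the third claim, apply Theorem \ref{th:transfer} to $S(Q) \cap S_0$, where $S_0$ is as in the proof of Corollary \ref{cor:nolimit}. If $Q$ does not halt, this set is empty and the probability is identically $0$. If $Q$ halts, the set differs from $S_0$ in finitely many elements, and the probability does not converge.
\end{proof}

\begin{remark}
Corollaries \ref{cor:nolimit}, \ref{cor:pattern} and \ref{cor:undecidable} remain true when $p_n$ is taken over the sparse paving matroids on $[n]$, or over their isomorphism classes. Indeed, a sparse paving matroid of rank $r$ has at most $\binom nr/(n-r+1)$ non-bases, because each $(r-1)$-set lies in at most one of them. By Lemma \ref{lem:rank} and Theorem \ref{th:switch}, only $2^{O(\beta(n)/\log n)}$ sparse paving matroids on $[n]$ fail to be typical. By Theorem \ref{th:knuth}, there are at least $2^{\beta(n)}/n!=2^{(1-o(1))\beta(n)}$ isomorphism classes in all.
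\end{remark}

\begin{remark}
Our sentences locate $n$ only roughly, through the interval $I_n$. They do not describe all the sequences $p_n(\varphi)$ that can occur. For example, we do not know whether some monadic sentence has probability tending to $1$ along the primes and to $0$ along the composite numbers.
\end{remark}

\end{document}
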